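\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pol}{\mathrm{pol}}
\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\umu}{\underline{\smash{\mu}}}
\newcommand{\unu}{\underline{\nu}}
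\newcommand{\defn}[1]{\emph{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Frac}{Frac}

\title[Generic modules and linearly oligomorphic groups]{Generic modules and the representations \\ of linearly oligomorphic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden attached a linearly oligomorphic group to every orbit closure in a space of infinite tensors, and conjectured that its representations are the generic equivariant modules on that orbit closure. We prove this conjecture. We then classify the irreducible and the indecomposable injective representations of all these groups, and give the branching rule from the general linear group.
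\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic~0, and let $V$ be a non-degenerate quadratic space over $k$ of countable dimension. The tensor representations of $\bO(V)$ are well understood \cite{PS,DPS,SS}. The irreducibles come from Weyl's traceless tensors, the Schur functors of $V$ are their injective envelopes, and Littlewood's rule gives the multiplicities. The same category also appears in commutative algebra: it is the \defn{generic category} of $\Sym(\Sym^2 k^{\infty})$, that is, the category of $\GL$-equivariant modules modulo torsion. This identification is a key step in the proof that the algebra is equivariantly noetherian \cite{NSS}.

Harman and Snowden \cite{HS1,HS2} proposed a far-reaching extension of this picture. Take finitely many multi-linear forms on $V$, and let $X=\Spec(A)$ be the closure of their $\GL$-orbit. For example, $X$ might consist of all cubics, of the cubics of strength at most $r$, or of the tensors of border rank at most $r$. They showed that $X$ has a distinguished point $\omega$ with dense orbit, called \defn{weakly homogeneous}, whose stabilizer $G$ is linearly oligomorphic. They conjectured \cite[\S 1.5(b)]{HS2} that the category $\Rep(G)$ of tensor representations of $G$ is the generic category $\Mod_A^{\gen}$.

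When $X$ is an entire space of tensors, the generic category was determined by Snowden \cite{Sn}, the conjecture was proved in \cite{HS1}, and the invariants of $G$ were computed by Danelon and Snowden \cite{DS}. The structure of the generic category for other $X$ was left as a problem in \cite[\S 1.8]{Sn}. We prove the conjecture and solve this problem for every $X$.

To state the result, recall from \cite{BDES} that $X$ has a minimal parametrization $\phi \colon Y \to X$ by a space of tensors $Y=\Spec(B)$. The automorphisms of $Y$ over $X$ form a finite dimensional algebraic group. Let $\Gamma$ be a maximal reductive subgroup. For instance, if $X$ is the closure of the set of quartics $q_1^2+\cdots+q_r^2$, then $Y$ is the space of $r$-tuples of quadrics and $\Gamma=\bO_r$.

\begin{theorem} \label{mainthm}
Let $(V,\omega)$ be any countable weakly homogeneous tensor space, and let $G$, $A$, $B$ and $\Gamma$ be as above.
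\begin{enumerate}
\item Taking the fiber at $\omega$ is an equivalence of tensor categories $\Mod_A^{\gen} \to \Rep(G)$.
\item There is a surjection $G \to \Gamma$, and for each partition $\kappa$ a subrepresentation $V_{\kappa} \subset \bS_{\kappa}(V)$ of traceless tensors. The irreducible objects of $\Rep(G)$ are, without repetition, the $L \otimes V_{\kappa}$ with $L$ an irreducible representation of $\Gamma$.
\item The injective envelope of $L \otimes V_{\kappa}$ corresponds to the $A$-module $(B \otimes L)^{\Gamma} \otimes \bS_{\kappa}$. The multiplicity of $\bS_{\lambda}$ in this module equals that of $L \otimes V_{\kappa}$ in $\bS_{\lambda}(V)$.
\end{enumerate}
\end{theorem}

Here is the idea. One has $\omega=\phi(\eta)$, where $\eta$ is the universal homogeneous point of $Y$, so $G$ contains the known group $H=\Aut(\eta)$. The difficulty is that $G$ can move $\eta$ in an infinite dimensional family. This is visible in the identity
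\begin{displaymath}
l_1q_1+l_2q_2=l_1(q_1+l_2m)+l_2(q_2-l_1m),
\end{displaymath}
where $m$ is an arbitrary linear form. We show that $G$ nevertheless always preserves the \emph{ideal} generated by $\eta$ (Proposition~\ref{prop:origin}). It therefore preserves the tensors that are traceless for $\eta$.

Not every feature of the orthogonal case persists. When $X$ is an entire space of tensors, every finite length object has finite injective dimension \cite{Sn}, a property on which \cite{NSS} relies. We show that this already fails for cubics of strength two (Example~\ref{ex:cubic}). In \S \ref{ss:conseq} we also describe the invariants of $G$, and explain how Theorem~\ref{mainthm} applies to any finitely generated integral $\GL$-algebra after extending scalars.

\subsection{Notation}

The following symbols keep their meaning from \S \ref{s:gauge} on.
\begin{description}[align=right,labelwidth=2.25cm,leftmargin=!]
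\item[$\phi$] a typical morphism from $Y=\Spec(B)$ to $X=\Spec(A)$
\item[$\eta$, $H$] the universal homogeneous point of $Y$, and its stabilizer
\item[$\omega$, $G$] the point $\phi(\eta)$, and its stabilizer
\item[$\Gamma$] a Levi subgroup of $\Aut(Y/X)$
\item[$V_{\kappa}$] the traceless tensors in $\bS_{\kappa}(V)$
\item[$\Phi$] the fiber functor at $\omega$
\end{description}

\section{Background}

\subsection{$\GL$-varieties}

Put $\bV=\bigcup k^n$ and $\GL=\bigcup \GL_n(k)$. We identify polynomial representations of $\GL$ with polynomial functors, and write $M\{W\}$ for the value of $M$ on a vector space $W$. A \defn{$\GL$-algebra} is a commutative algebra in this category, and modules over it are taken in this category as well. A \defn{$\GL$-variety} $R$ is the spectrum of a reduced finitely generated $\GL$-algebra. We write $R\{W\}$ for the variety obtained by evaluating on $W$; its points are always $k$-points. A linear map $v \colon W \to W'$ induces $v^* \colon R\{W'\} \to R\{W\}$.

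For a tuple of partitions $\umu=[\mu_1,\ldots,\mu_r]$, put $\bS_{\umu}=\bigoplus \bS_{\mu_i}$ and $\bA^{\umu}=\Spec \Sym(\bS_{\umu})$. The tuple is \defn{pure} if no $\mu_i$ is empty. In that case $\Sym(\bS_{\umu})$ has finite length in each degree.

\begin{theorem}[\cite{BDES}] \label{thm:param}
For every $\GL$-variety $R$ there are a finite dimensional affine variety $C$, possibly reducible, a pure tuple $\unu$, and a map $C \times \bA^{\unu} \to R$ such that $C \times \bA^{\unu}\{W\} \to R\{W\}$ is surjective for all $W$ of finite or countable dimension.
\end{theorem}

For $W=\bV$, this follows by noetherian induction \cite{Dr} from the unirationality theorem of \cite{BDES}, together with \cite[Theorem~7.13, Proposition~7.15]{BDES}; see \cite[\S 1.4]{BDES2} for a stronger statement. The case of finite dimensional $W$ follows, as $W$ is a retract of $\bV$.

Let $\umu$ and $\unu$ be pure. A map $\alpha \colon \bA^{\unu} \to \bA^{\umu}$ preserves the origin. We write $\ell(\alpha)$ for its derivative there, a linear map $\bA^{\unu} \to \bA^{\umu}$. The next lemma is a variant of results in \cite[\S 6]{BDES}.

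\begin{lemma} \label{lem:linear}
Let $\umu$ and $\unu$ be pure tuples.
\begin{enumerate}
\item If $\ell(\alpha)$ is surjective, then there is an isomorphism $\bA^{\unu} \cong \bA^{\umu} \times \bA^{\unu'}$ under which $\alpha$ is the first projection.
\item Let $\alpha \colon C \times \bA^{\unu} \to \bA^{\umu}$ be a map, with $C$ finite dimensional. If $\ell(\alpha_c)$ is surjective for no $c \in C$, then $\alpha$ is not dominant.
\end{enumerate}
In particular, a dominant map $\bA^{\unu} \to \bA^{\umu}$ has a section, and a dominant endomorphism of $\bA^{\umu}$ is an automorphism.
\end{lemma}

\begin{proof}
(a) Let $\bS_{\unu'}$ be a complement to the image of $\ell(\alpha)^* \colon \bS_{\umu} \to \bS_{\unu}$. Together with $\alpha^*$, it gives a map $\Sym(\bS_{\umu} \oplus \bS_{\unu'}) \to \Sym(\bS_{\unu})$. This map is surjective by the graded Nakayama lemma, and bijective by comparing lengths in each degree.

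(b) Since $\bA^{\umu}$ is irreducible, we may assume that $\ell(\alpha_c)$ fails to be surjective in one degree $d$ independent of $c$. The degree $d$ component of $\alpha_c$ is the sum of that of $\ell(\alpha_c)$ and a function of the variables of degree less than $d$. Evaluate on $k^n$ with $n$ large. The image of the linear term has codimension at least $\epsilon n^d$, for some $\epsilon>0$. The point $c$ and the variables of lower degree account for only $O(n^{d-1})$ parameters. Thus the image of $\alpha$ is not dense.
\end{proof}

\subsection{Tensor spaces}

A \defn{$\ulambda$-space} is a pair $(V,\omega)$ with $\omega \in \bA^{\ulambda}\{V\}$. An \defn{embedding} $(W,x) \to (V,\omega)$ is an injective linear map $v$ with $v^*\omega=x$. We call a space \defn{finite} or \defn{countable} according to its dimension. A countable space is \defn{universal} if it admits an embedding from each finite space. It is \defn{homogeneous at} $(W,x)$ if its automorphism group is transitive on the embeddings of $(W,x)$, and \defn{homogeneous} if this holds at every finite space. For a pure tuple, there is a unique countable universal homogeneous space up to isomorphism \cite[Theorem~A]{HS1}.

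Let $(V,\omega)$ be countable. Identifying $V$ with $\bV$, let $X \subset \bA^{\ulambda}$ be the orbit closure of $\omega$. The space is \defn{weakly homogeneous} if there is a proper closed $\GL$-subvariety $Z \subset X$ such that it is homogeneous at every finite $(W,x)$ with $x \in X\{W\} \setminus Z\{W\}$.

\begin{theorem}[{\cite[Theorem~1.1]{HS2}}] \label{thm:HS}
Every orbit closure in $\bA^{\ulambda}$ is the orbit closure of a countable weakly homogeneous space, and this space is unique up to isomorphism.
\end{theorem}

For a group $G$ acting on $V$, we let $\Rep(G)$ be the category of representations that are subquotients of direct sums of tensor powers of $V$.

\subsection{Generic categories}

Let $A$ be an integral $\GL$-algebra with fraction field $K$. An $A$-module $M$ is \defn{torsion} if $K \otimes_A M=0$. The \defn{generic category} $\Mod_A^{\gen}$ is the Serre quotient of $\Mod_A$ by the torsion modules. The functor $K \otimes_A -$ embeds it fully faithfully in the category of semi-linear representations of $\GL$ over $K$ \cite[\S 2]{Sn}.

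A point $\omega \colon A\{V\} \to k$ gives a \defn{fiber functor}
\begin{displaymath}
\Phi_{\omega}(M)=M\{V\} \otimes_{A\{V\}} k,
\end{displaymath}
with values in representations of the stabilizer of $\omega$. It commutes with colimits and tensor products, and sends $A \otimes P$ to $P(V)$ for any polynomial functor $P$.

\subsection{The universal case} \label{ss:univ}

Let $\umu$ be a pure tuple, and let $Q_d$ be the sum of the Specht modules $S^{\mu_i}$ with $\vert \mu_i \vert=d$. By Schur--Weyl duality, a point $y \in \bA^{\umu}\{W\}$ amounts to a sequence of $\fS_d$-equivariant maps $y_d \colon W^{\otimes d} \to Q_d$. The linear endomorphisms of $\bA^{\umu}$ form the algebra $\prod_d \End_{\fS_d}(Q_d)$, which acts by composition. For a non-empty subset $I \subset \{1,\ldots,n\}$ of size $d$, applying $y_d$ to the factors indexed by $I$ gives a contraction
\begin{displaymath}
y_I \colon W^{\otimes n} \to Q_d \otimes W^{\otimes (n-d)}.
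\end{displaymath}
Let $(V,\eta)$ be the countable universal homogeneous $\umu$-space, and let $V^{[n]} \subset V^{\otimes n}$ be the common kernel of the $\eta_I$. For a partition $\kappa$ of $n$, put
\begin{displaymath}
V_{\kappa}=\Hom_{\fS_n}(S^{\kappa}, V^{[n]}) \subset \bS_{\kappa}(V).
\end{displaymath}
We collect the known results that we build on.

\begin{theorem}[{\cite{Sn}, \cite[\S 4]{HS1}}] \label{thm:univ}
Put $H=\Aut(V,\eta)$ and $B=\Sym(\bS_{\umu})$.
\begin{enumerate}
\item The functor $\Phi_{\eta}$ induces an equivalence $\Mod_B^{\gen} \to \Rep(H)$.
\item The modules $B \otimes P$ are saturated. That is, for every $B$-module $M$ we have $\Hom_B(M, B \otimes P)=\Hom_H(\Phi_{\eta}(M),P(V))$.
\item The $V_{\kappa}$ are irreducible, mutually non-isomorphic, and have only scalar endomorphisms. The injective envelope of $V_{\kappa}$ in $\Rep(H)$ is $\bS_{\kappa}(V)$.
\end{enumerate}
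\end{theorem}

\section{Gauge transformations} \label{s:gauge}

Fix an orbit closure $X=\Spec(A)$ in $\bA^{\ulambda}$. By \cite[\S 2.6]{HS2}, it admits a \defn{typical morphism} $\phi \colon Y \to X$, unique up to isomorphism. This means that $Y=\bA^{\umu}$ with $\umu$ pure, that $\phi$ is dominant, and that no proper closed $\GL$-subvariety of $Y$ dominates $X$. We use the notation of \S \ref{ss:univ} for this $\umu$, so that $A \subset B$. Put $\omega=\phi(\eta)$ and $G=\Aut(V,\omega)$. Then $H \subset G$, and $\omega$ has dense orbit in $X$ because $\eta$ is universal. In this section we study the fibers of $\phi$.

\subsection{The group $\Gamma$}

The endomorphisms of $Y$ form the finite dimensional affine space $\Hom(\bS_{\umu},B)$. Those $\sigma$ with $\phi \sigma=\phi$ form a closed subvariety $\Aut(Y/X)$. Any such $\sigma$ is dominant since $\phi$ is typical, and so is invertible by Lemma~\ref{lem:linear}. Thus $\Aut(Y/X)$ is a linear algebraic group. The kernel of the homomorphism
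\begin{displaymath}
\ell \colon \Aut(Y/X) \to \prod_d \Aut_{\fS_d}(Q_d)
\end{displaymath}
acts trivially on each $B_+^i/B_+^{i+1}$, and so is unipotent.

Let $\Gamma$ be a reductive complement to the unipotent radical of $\Aut(Y/X)$, which exists by \cite{Mo}. It need not be connected. Choose a complement to $B_+^2$ in $B_+$ that is stable under $\Gamma \times \GL$. Using it as the space of coordinates on $Y$, we assume from now on that $\Gamma$ acts linearly on $Y$. Put $Q=\bigoplus_d Q_d$.

\begin{lemma} \label{lem:generate}
Every irreducible algebraic representation of $\Gamma$ occurs in a tensor power of $Q$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is closed in the space of all endomorphisms of $Y$ and consists of linear ones, so it is closed in $\End(Q)$. Its coordinate ring is therefore spanned by matrix coefficients of tensor powers of $Q$.
\end{proof}

\subsection{Transitivity}

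A \defn{gauge transformation} is a map $\psi \colon Y \times \bA^{\unu} \to Y$, with $\unu$ pure, such that $\phi(\psi(y,\xi))=\phi(y)$. Note that $\psi_0=\psi(-,0)$ belongs to $\Aut(Y/X)$. These maps account for the general fibers of $\phi$:

\begin{proposition} \label{prop:trans}
There is a proper closed $\GL$-subvariety $Z \subset X$ with the following property. Let $W$ have finite or countable dimension, and suppose $y,y' \in Y\{W\}$ satisfy $\phi(y)=\phi(y') \notin Z\{W\}$. Then $y'=\psi(y,\xi)$ for some gauge transformation $\psi$ and some point $\xi$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:param} to the reduced fiber product $Y \times_X Y$. We get maps $\alpha,\beta \colon C \times \bA^{\unu} \to Y$ with $\phi\alpha=\phi\beta$. Let $C' \subset C$ be the closed set where $\ell(\alpha_c)$ is not surjective, and let $Z$ be the closure of $\phi\alpha(C' \times \bA^{\unu})$. By Lemma~\ref{lem:linear}(b), the set $\alpha(C' \times \bA^{\unu})$ is not dense in $Y$. Since $\phi$ is typical, $Z \ne X$.

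Given $y$ and $y'$, write $y=\alpha_c(\zeta)$ and $y'=\beta_c(\zeta)$. Then $c \notin C'$. By Lemma~\ref{lem:linear}(a), we may identify $\bA^{\unu}$ with $Y \times \bA^{\unu'}$ so that $\alpha_c$ is the projection. Now $\beta_c$ is a gauge transformation, and $\zeta$ has the form $(y,\xi)$.
\end{proof}

We fix this $Z$. The proposition gives a short proof of the existence part of Theorem~\ref{thm:HS}, in the form we need.

\begin{corollary} \label{cor:homog}
The space $(V,\omega)$ is homogeneous at every finite $(W,x)$ with $x \in X\{W\} \setminus Z\{W\}$.
\end{corollary}

\begin{proof}
Let $v,v' \colon (W,x) \to (V,\omega)$ be embeddings, and write $(v')^*\eta=\psi(v^*\eta,\xi)$. Suppose $v$ is extended to an injection $v_1 \colon W_1 \to V$, with $W_1 \supset W$ finite dimensional. Extend $\xi$ to a point $\xi_1$ over $W_1$. The $\umu$-structure $\psi(v_1^*\eta,\xi_1)$ on $W_1$ restricts to $(v')^*\eta$ on $W$. As $\eta$ is universal and homogeneous, this structure is $(v_1')^*\eta$ for some injection $v_1'$ extending $v'$. Applying $\phi$ gives $(v_1')^*\omega=v_1^*\omega$. This point restricts to $x$, so it is not in $Z\{W_1\}$. We may thus repeat the step with the roles of $v$ and $v'$ exchanged. A back-and-forth argument produces $g \in G$ with $gv=v'$.
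\end{proof}

By the uniqueness in Theorem~\ref{thm:HS}, every countable weakly homogeneous space is isomorphic to one of the spaces $(V,\omega)$ considered here.

\subsection{The origin is fixed}

The next proposition is the key to Theorem~\ref{mainthm}(b,c).

\begin{proposition} \label{prop:origin}
Every gauge transformation satisfies $\psi(0,\xi)=0$.
\end{proposition}

\begin{proof}
Replacing $\psi$ by $\psi_0^{-1}\psi$, we may assume that $\psi_0$ is the identity. Put $F=\bS_{\umu}$ and $B'=\Sym(\bS_{\unu})$. Let $\theta$ be the endomorphism of $B \otimes B'$ induced by $(y,\xi) \mapsto (\psi(y,\xi),\xi)$. It fixes $A$ and $B'$, and is the identity modulo $B'_+$. Thus $\theta-1$ raises the degree in $B'$ while preserving the total degree, and so it is locally nilpotent. It follows that $D=\log \theta$ is an equivariant derivation of $B \otimes B'$ that kills $A$.

We must show that $\theta$ preserves the ideal generated by $F$, and it suffices to show that $D$ does. Let $D_0 \colon F \to B'$ be the restriction of $D$ to $F$, followed by reduction modulo this ideal. Suppose, for a contradiction, that $D_0 \ne 0$. Then $D_0$ is injective on some irreducible $F_0 \subset F$. By semi-simplicity, there is an equivariant linear map $p \colon B' \to F_0$ such that $e=pD_0$ is the identity on $F_0$. Thus $e$ is a non-zero idempotent of $F$. Let $\delta$ be the composition
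\begin{displaymath}
B \xrightarrow{\ D\ } B \otimes B' \xrightarrow{\ 1 \otimes p\ } B \otimes F_0 \longrightarrow B,
\end{displaymath}
where the last map is multiplication. The last two maps are $B$-linear, so $\delta$ is an equivariant derivation of $B$ that kills $A$. It induces $e$ on $B_+/B_+^2=F$.

The derivation $\delta$ preserves the $B_+$-adic filtration, and acts on the associated graded ring $\Sym(F)$ as the derivation extending $e$. Since $B$ has finite length in each degree, it is the direct sum of the generalized eigenspaces $B^{(j)}$ of $\delta$. The eigenvalues $j$ are non-negative integers, and $j=1$ occurs. We have $B^{(i)}B^{(j)} \subset B^{(i+j)}$ and $A \subset B^{(0)}$. Hence $\bigoplus_{j>0} B^{(j)}$ is a non-zero $\GL$-stable prime ideal that meets $A$ in zero. It defines a proper closed $\GL$-subvariety of $Y$ dominating $X$, which is impossible as $\phi$ is typical.
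\end{proof}

\begin{corollary} \label{cor:ideal}
Suppose $y'=\psi(y,\xi)$ in $Y\{W\}$. For each $d$ there are linear maps $h_I$, indexed by the non-empty proper subsets $I$ of $\{1,\ldots,d\}$, such that
\begin{displaymath}
y'_d=\ell(\psi_0) \circ y_d+\sum_I h_I \circ y_I.
\end{displaymath}
\end{corollary}

\begin{proof}
A coordinate of $y'_d(w_1 \otimes \cdots \otimes w_d)$ is given by an element of $(B \otimes B')\{k^d\}$ of weight $(1,\ldots,1)$. By the proposition, this element is a sum of products $fh$ of weight vectors, with $f \in \bS_{\umu}(k^d)$. The weight of $f$ is the indicator function of a non-empty set $I$. Thus $f$ is a linear function of $y_{\vert I \vert}(\bigotimes_{i \in I} w_i)$, and $h$ is multi-linear in the other $w_i$. The terms with $I=\{1,\ldots,d\}$ make up $\ell(\psi_0) \circ y_d$.
\end{proof}

\section{The generic category} \label{s:gen}

We now prove the conjecture of Harman and Snowden. Write $\Phi=\Phi_{\omega}$ and $K=\Frac(A)$.

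\begin{theorem} \label{thm:equiv}
The functor $\Phi$ induces an equivalence of tensor categories $\Mod_A^{\gen} \to \Rep(G)$.
\end{theorem}

\subsection{Lifting subrepresentations}

The main work is to show that every subrepresentation of $\Phi(M)$ comes from a submodule of $M$. We first record a formal point.

\begin{lemma} \label{lem:exact}
The functor $\Phi$ is exact, and $\Phi(M)=0$ if and only if $M$ is torsion.
\end{lemma}

\begin{proof}
We have $\Phi(M)=\Phi_{\eta}(B \otimes_A M)$. By Theorem~\ref{thm:univ}(a), a complex of $A$-modules therefore becomes exact under $\Phi$ if and only if it does so after tensoring with $\Frac(B)$. This field is an extension of $K$, and both claims follow.
\end{proof}

\begin{proposition} \label{prop:lift}
Let $M$ be an $A$-module. Every $G$-stable subspace $N \subset \Phi(M)$ has the form $\Phi(M')$ for a submodule $M' \subset M$.
\end{proposition}

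\begin{proof}
Writing $M$ as a quotient of some $A \otimes P$ and passing to unions, we reduce to the case $M=A \otimes P$ with $P$ of finite length. Thus $N \subset P(V)$.

Let $W$ be finite dimensional. An element $s \in M\{W\}$ is a polynomial map $X\{W\} \to P(W)$. For a linear map $v \colon W \to V$, put
\begin{displaymath}
s[v]=P(v)(s(v^*\omega)) \in P(V).
\end{displaymath}
Let $M'\{W\}$ consist of the $s$ such that $s[v] \in N$ for all $v$. This defines a submodule $M'$ of $M$. The subspace $N'=\Phi(M')$ of $P(V)$ is spanned by these $s[v]$, so $N' \subset N$. Let $N_v$ and $N'_v$ be the inverse images of $N$ and $N'$ under $P(v)$.

\textit{Step 1: $N_v=N'_v$ for general $v$.} Assume that $W$ is large enough that $Z\{W\} \ne X\{W\}$. For a finite dimensional subspace $E \subset V$, consider
\begin{displaymath}
\tau \colon \Hom(W,E) \to X\{W\}, \qquad v \mapsto v^*\omega.
\end{displaymath}
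As $E$ grows, the closures of the images form an increasing family of irreducible subvarieties with dense union. So $\tau$ is dominant for large $E$. Fix such an $E$, with $\dim E \ge \dim W$.

The space $N_v$ is the kernel of a map $P(W) \to P(E)/(N \cap P(E))$ depending polynomially on $v$. Let $\Omega \subset \Hom(W,E)$ be the dense open set where $v$ is injective, $\tau(v) \notin Z\{W\}$, and $\dim N_v$ is minimal. Then $v \mapsto N_v$ is a morphism from $\Omega$ to a Grassmannian. It is constant on the fibers of $\tau$, by Corollary~\ref{cor:homog} and the $G$-stability of $N$. In characteristic~0, this implies that it factors through a rational map on $X\{W\}$. Clearing denominators and shrinking $\Omega$, we find $s_1,\ldots,s_r \in M\{W\}$ whose values at $\tau(v)$ span $N_v$ for all $v \in \Omega$.

We claim that $s_i \in M'\{W\}$. Let $E' \supset E$ be finite dimensional. A general $v' \in \Hom(W,E')$ is injective, and $(v')^*\omega$ lies in $\tau(\Omega)$, since this set contains a dense open subset of $X\{W\}$. By Corollary~\ref{cor:homog}, we have $v'=gv$ with $g \in G$ and $v \in \Omega$. Hence $s_i[v']=g \cdot s_i[v]$ belongs to $N$. As $s_i[v']$ is polynomial in $v'$, the same holds for all $v'$, which proves the claim. Therefore $N_v=N'_v$ for $v \in \Omega$.

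\textit{Step 2: $N=N'$.} Since $N$ is $H$-stable, Theorem~\ref{thm:univ}(a) gives a $B$-submodule $T \subset B \otimes P$ with $\Phi_{\eta}(T)=N$. Thus $N$ is the span of the vectors $P(v)(t(v^*\eta))$, for $t \in T\{W\}$ and $v \colon W \to V$. It is enough to use $W$ as in Step~1. Fix $t$, and take any $E$ as in Step~1. For $v \in \Omega$ we have $t(v^*\eta) \in N_v=N'_v$, and so $P(v)(t(v^*\eta)) \in N'$. By density, this holds for all $v \in \Hom(W,E)$. As $E$ can be arbitrarily large, $N \subset N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By Lemma~\ref{lem:exact}, $\Phi$ induces an exact faithful tensor functor on $\Mod_A^{\gen}$. Each object of $\Rep(G)$ is a subquotient of some $\Phi(A \otimes P)$, so this functor is essentially surjective by Proposition~\ref{prop:lift}. Let $u \colon \Phi(M_1) \to \Phi(M_2)$ be a map of representations. Its graph is $\Phi(M')$ for some $M' \subset M_1 \oplus M_2$. The projection $M' \to M_1$ has torsion kernel and cokernel, so it is invertible in $\Mod_A^{\gen}$. Its inverse, followed by $M' \to M_2$, lifts $u$. The functor is therefore full.
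\end{proof}

\subsection{Two complements} \label{ss:conseq}

Let $K^{\pol}$ be the largest polynomial subrepresentation of $K$. As in \cite{DS}, let $\cP(E)=\bigoplus_d (\Sym^d E)^*$ denote the ring of symmetric forms on $E$.

\begin{corollary}
For $W$ finite dimensional, we have $\cP(W^* \otimes V)^G \cong K^{\pol}\{W\}$.
\end{corollary}

\begin{proof}
The theorem gives $\Hom_G(P(V),k)=\Hom_{\GL}(P(\bV),K^{\pol})$, compatibly with tensor products. Take $P=\Sym^d(W^* \otimes -)$. By the Cauchy decomposition \cite[Lemma~5.3]{DS}, the right side is the degree $d$ part of $K^{\pol}\{W\}$.
\end{proof}

When $X=\bA^{\ulambda}$ we have $K^{\pol}=A$, and we recover \cite[Theorem~5.2]{DS}.

For an arbitrary integral $\GL$-algebra, the generic category is linear over the field of invariant rational functions. The existence of a dense orbit costs only a passage to the algebraic closure of this field:

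\begin{proposition}
Let $R$ be a finitely generated integral $\GL$-algebra, with fraction field $E$. Let $k'$ be an algebraic closure of $E_0=E^{\GL}$. Then $E'=E \otimes_{E_0} k'$ is a field, and its $k'$-subalgebra $R'$ generated by $R$ is the coordinate ring of an orbit closure over $k'$.
\end{proposition}

\begin{proof}
Since $\GL$ has no proper subgroup of finite index, $E_0$ is algebraically closed in $E$. Thus $E'$ is a field, and its invariant subfield is $k'$. The kernel of $k' \otimes_k R \to R'$ is stable under each $\GL_n(k)$, and so under $\GL_n(k')$ by density. Hence $R'$ is a finitely generated $\GL$-algebra over $k'$ with fraction field $E'$. We may therefore assume that $E_0=k$.

By Theorem~\ref{thm:param}, there is a dominant map $C \times \bA^{\unu} \to \Spec(R)$ with $C$ irreducible and $\unu$ pure. Choose one with $\dim C$ minimal. Let $X'$ be the closure of the image of $C \times \bA^{\unu}$ in $C \times \Spec(R)$. The image contains a dense open subset $U$ of $X'$ \cite[Theorem~7.13]{BDES}. Suppose some $t \in k[C]$ is transcendental over $E$, as a function on $X'$. Then $t$ attains some value $c \in k$ on the generic fiber of $U \to \Spec(R)$. We could then replace $C$ by a component of $\{t=c\}$, contrary to minimality. So each $t$ is algebraic over $E$. As $t$ is invariant, its minimal polynomial has coefficients in $E_0=k$. Thus $C$ is a point, and the image of a universal point of $\bA^{\unu}$ has dense orbit.
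\end{proof}

\section{The main theorem}

We now prove parts (b) and (c) of Theorem~\ref{mainthm}. Representations of $\Gamma$ are understood to be algebraic.

\subsection{Irreducible representations}

For $0 \le d \le n$, let $T^n_d \subset V^{\otimes n}$ be the common kernel of the contractions $\eta_I$ with $1 \le \vert I \vert \le d$. Thus
\begin{displaymath}
V^{\otimes n}=T^n_0 \supset T^n_1 \supset \cdots \supset T^n_n=V^{[n]}.
\end{displaymath}
The map $\eta_d$ identifies $T^d_{d-1}/T^d_d$ with $Q_d$. To see that it is onto, embed into $V$ a finite $\umu$-space $(W,y)$ with $y_d$ surjective and $y_e=0$ for $e<d$.

\begin{lemma} \label{lem:stable}
Each $T^n_d$ is $G$-stable. The resulting action $\rho$ of $G$ on $Q$ is trivial on $H$, and its image is $\ell(\Aut(Y/X))$. More precisely, for each $\sigma \in \Aut(Y/X)$ there is $g \in G$ with $g^*\eta=\sigma(\eta)$ and $\rho(g)=\ell(\sigma)$.
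\end{lemma}

\begin{proof}
Let $g \in G$ and put $\eta'=g^*\eta$. We have $\phi(\eta')=\omega$, and $\omega \notin Z\{V\}$ since its orbit is dense. By Proposition~\ref{prop:trans}, $\eta'=\psi(\eta,\xi)$ for a gauge transformation $\psi$. By Corollary~\ref{cor:ideal}, each $\eta'_J$ is a sum of maps that factor through contractions $\eta_I$ with $I \subset J$. So $\eta'_J$ kills $T^n_d$ when $\vert J \vert \le d$, which says that $g$ preserves $T^n_d$. The same corollary gives
\begin{displaymath}
\eta_d(gt)=\eta'_d(t)=\ell(\psi_0)(\eta_d(t)) \qquad \text{for $t \in T^d_{d-1}$.}
\end{displaymath}
Hence $\rho(g)=\ell(\psi_0)$. Clearly $\rho(g)=1$ if $g \in H$.

Now let $\sigma \in \Aut(Y/X)$. It induces an automorphism of the category of $\umu$-spaces that preserves underlying vector spaces. So $(V,\sigma(\eta))$ is universal and homogeneous. By uniqueness, $\sigma(\eta)=g^*\eta$ for a linear automorphism $g$ of $V$. Applying $\phi$ shows that $g \in G$. The computation above, with $\psi=\sigma$, gives $\rho(g)=\ell(\sigma)$.
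\end{proof}

Since $\ell$ has unipotent kernel, the quotient of the algebraic group $\rho(G)$ by its unipotent radical is $\Gamma$. We thus obtain a surjection $G \to \Gamma$ that is trivial on $H$. We use it to regard representations of $\Gamma$ as representations of $G$. The lemma also shows that each $V_{\kappa}$ is a representation of $G$.

\begin{theorem} \label{thm:irred}
The tensor powers of $V$ have finite length. The representations $L \otimes V_{\kappa}$, with $L$ an irreducible representation of $\Gamma$ and $\kappa$ a partition, are irreducible and mutually non-isomorphic. They are exactly the irreducible objects of $\Rep(G)$.
\end{theorem}

\begin{proof}
The representation $Q$ belongs to $\Rep(G)$. By Lemma~\ref{lem:generate}, so does $L$, and hence so does $L \otimes V_{\kappa}$. By Theorem~\ref{thm:univ}(c), every $H$-subrepresentation of $L \otimes V_{\kappa}$ has the form $L_0 \otimes V_{\kappa}$ for a subspace $L_0 \subset L$. It is $G$-stable only if $L_0$ is, so $L \otimes V_{\kappa}$ is irreducible. Its restriction to $H$ determines $\kappa$, and then $L$ is recovered as the representation $\Hom_H(V_{\kappa},L \otimes V_{\kappa})$ of $G$.

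We now show, by induction on $n$, that $E \otimes V^{\otimes n}$ has a finite composition series with factors $L \otimes V_{\kappa}$, where $\vert \kappa \vert \le n$, for every finite dimensional algebraic representation $E$ of $\rho(G)$. This holds for the subrepresentation
\begin{displaymath}
E \otimes V^{[n]}=\bigoplus_{\vert \kappa \vert=n} S^{\kappa} \otimes E \otimes V_{\kappa},
\end{displaymath}
because the composition factors of $E$ are representations of $\Gamma$. Let $I$ have size $d \ge 1$. After moving the factors indexed by $I$ to the front, $T^n_{d-1}$ is contained in $T^d_{d-1} \otimes V^{\otimes (n-d)}$. Thus $\eta_I$ is $G$-equivariant on $T^n_{d-1}$. These maps give an embedding of $G$-representations
\begin{equation} \label{eq:filt}
T^n_{d-1}/T^n_d \longrightarrow \bigoplus_{\vert I \vert=d} Q_d \otimes V^{\otimes (n-d)}.
\end{equation}
Tensoring with $E$ and applying the inductive hypothesis to $E \otimes Q_d$ completes the induction. Every irreducible object of $\Rep(G)$ is a constituent of some $V^{\otimes n}$, so the theorem follows.
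\end{proof}

\begin{corollary}
The Grothendieck ring of finite length objects of $\Rep(G)$ is the tensor product of the representation ring of $\Gamma$ and the ring of symmetric functions.
\end{corollary}

\begin{proof}
By \eqref{eq:filt}, the class of $L \otimes \bS_{\kappa}(V)$ is that of $L \otimes V_{\kappa}$ plus terms with smaller partitions. These classes therefore form a basis.
\end{proof}

\subsection{Injective representations}

The group $\Gamma$ acts on $B$ by $A$-algebra automorphisms. For a representation $L$ of $\Gamma$, we thus have an $A$-module of covariants $B_L=(B \otimes L)^{\Gamma}$.

\begin{theorem} \label{thm:inj}
Let $L$ be an irreducible representation of $\Gamma$ and let $\kappa$ be a partition.
\begin{enumerate}
\item The $A$-module $B_L \otimes \bS_{\kappa}$ is injective, and its image under $\Phi$ is the injective envelope of $L \otimes V_{\kappa}$.
\item For every partition $\lambda$, the multiplicity of $L \otimes V_{\kappa}$ as a composition factor of $\bS_{\lambda}(V)$ is $\dim \Hom_{\GL}(\bS_{\lambda},B_L \otimes \bS_{\kappa})$.
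\end{enumerate}
\end{theorem}

\begin{proof}
For an $A$-module $M$, Theorem~\ref{thm:univ}(b) applied to $B \otimes_A M$ gives
\begin{equation} \label{eq:adj}
\Hom_A(M,B \otimes \bS_{\kappa})=\Hom_H(\Phi(M),\bS_{\kappa}(V)).
\end{equation}
The right side is exact in $M$ by Lemma~\ref{lem:exact} and Theorem~\ref{thm:univ}(c). So $B \otimes \bS_{\kappa}$ is an injective $A$-module, as is its summand $J=B_L \otimes \bS_{\kappa}$. Since $J$ is also torsion-free, it remains injective in the Serre quotient, and maps into $J$ are the same in $\Mod_A$ and $\Mod_A^{\gen}$ \cite[Chapitre~III]{Ga}. By Theorem~\ref{thm:equiv}, $\Phi(J)$ is injective and
\begin{equation} \label{eq:sat}
\Hom_A(M,J)=\Hom_G(\Phi(M),\Phi(J)).
\end{equation}

To find the socle of $\Phi(J)$, we determine the action of $\Gamma$ on \eqref{eq:adj}. A map $u \colon M \to B \otimes \bS_{\kappa}$ gives, for each $y \in Y\{V\}$ above $\omega$, a linear map $u_y \colon \Phi(M) \to \bS_{\kappa}(V)$. The isomorphism \eqref{eq:adj} is $u \mapsto u_{\eta}$. Let $\sigma \in \Gamma$, and choose $g \in G$ as in Lemma~\ref{lem:stable}, so that $g$ maps to $\sigma$. Since $g$ is an isomorphism $(V,\sigma(\eta)) \to (V,\eta)$, naturality gives
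\begin{displaymath}
(\sigma^{-1} u)_{\eta}=u_{\sigma(\eta)}=g^{-1} \circ u_{\eta} \circ g.
\end{displaymath}
Now suppose $\Phi(M)=L' \otimes V_{\kappa'}$ is irreducible. By Theorem~\ref{thm:univ}(c), the space \eqref{eq:adj} vanishes unless $\kappa'=\kappa$. In that case it is $(L')^*$, and the formula above shows that $\Gamma$ acts on it in the usual way. So $\Hom_A(M,J)=((L')^* \otimes L)^{\Gamma}$. By \eqref{eq:sat}, the socle of $\Phi(J)$ is a single copy of $L \otimes V_{\kappa}$. Every object of $\Rep(G)$ is a union of finite length objects, so (a) follows.

By (a), the multiplicity in (b) is the dimension of $\Hom_G(\bS_{\lambda}(V),\Phi(J))$. Now apply \eqref{eq:sat} with $M=A \otimes \bS_{\lambda}$.
\end{proof}

Theorems~\ref{thm:equiv}, \ref{thm:irred} and~\ref{thm:inj} together give Theorem~\ref{mainthm}. For the infinite orthogonal group, $\Gamma$ is trivial and $B=\Sym(\Sym^2)$, and Theorem~\ref{thm:inj}(b) is Littlewood's rule.

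\subsection{Examples}

To apply the results, one must recognize typical morphisms. The following criterion is convenient.

\begin{lemma}
Let $\umu$ be pure and let $\phi \colon \bA^{\umu} \to X$ be dominant. If every endomorphism $\sigma$ of $\bA^{\umu}$ with $\phi\sigma=\phi$ is invertible, then $\phi$ is typical.
\end{lemma}

\begin{proof}
Let $\phi_0 \colon Y_0 \to X$ be typical. The point $\phi(\eta)$ has dense orbit, so it lifts to $Y_0$ (see the proof of \cite[Proposition~2.3]{HS2}). Applying Theorem~\ref{thm:param} to the reduced fiber product, we get $\alpha \colon \bA^{\unu} \to \bA^{\umu}$ and $\beta \colon \bA^{\unu} \to Y_0$ such that $\phi\alpha=\phi_0\beta$ and $\eta$ is in the image of $\alpha$. Thus $\alpha$ is dominant, and has a section $s$. The map $\theta=\beta s$ satisfies $\phi_0\theta=\phi$. It is dominant because $\phi_0$ is typical, so it has a section $t$. Then $\phi t\theta=\phi$, so $t\theta$ is invertible. Hence $\theta$ is an isomorphism.
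\end{proof}

\begin{example}
Let $\phi(q_1,\ldots,q_r)=q_1^2+\cdots+q_r^2$, where the $q_i$ are quadrics. The endomorphisms of the source are the $r \times r$ matrices, and those preserving $\phi$ are the orthogonal ones. So $\phi$ is typical and $\Gamma=\bO_r$.
\end{example}

\begin{example}
Every reductive group $\Gamma$ occurs. Embed it in $\mathbf{SL}_r$, and write it as the stabilizer of a finite collection $\omega_0$ of multi-linear forms on $k^r$ that includes the determinant. Let $Y\{W\}=\Hom(W,k^r)$ and $\phi(y)=y^*\omega_0$. The endomorphisms of $Y$ preserving $\phi$ are exactly the elements of $\Gamma$.
\end{example}

\begin{example} \label{ex:cubic}
Let $\phi(l_1,l_2,q_1,q_2)=l_1q_1+l_2q_2$, where the $l_i$ are linear forms and the $q_i$ are quadrics. If $\phi\sigma=\phi$, then $\ell(\sigma)$ acts on $l$ and $q$ by matrices $a$ and $b$ with $a^{\mathsf{T}}b=1$. So $\phi$ is typical and $\Gamma=\GL_2$. We claim that the trivial representation of $G$ has infinite injective dimension.

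The additive group $W^*$ acts on $Y\{W\}$ over $X\{W\}$, with $m$ sending $(q_1,q_2)$ to $(q_1+l_2m,q_2-l_1m)$. The group $\Gamma$ normalizes this action, scaling $m$ by a character. The $\Gamma$-invariants of the Chevalley--Eilenberg complex of $W^*$, with coefficients in $B\{W\}$, therefore give a complex of $A$-modules
\begin{equation} \label{eq:res}
0 \to A \to B^{\Gamma} \to B_{\chi} \otimes \bS_{(1)} \to B_{\chi^2} \otimes \bS_{(1,1)} \to \cdots
\end{equation}
for a character $\chi$ of $\Gamma$.

Suppose that $l_1$ and $l_2$ are independent and that every non-trivial combination of $q_1$ and $q_2$ has rank greater than~6. This holds generically when $W$ is large. If $\phi(l,q)=\phi(l',q')$, then $l_1q_1+l_2q_2$ vanishes on the common kernel of $l_1'$ and $l_2'$. So do $l_1$ and $l_2$, for otherwise some combination of the $q_i$ would have rank at most~2 on this subspace of codimension at most~2. Acting by $\Gamma$, we may thus assume $l'=l$, and then $q'-q$ has the form $(l_2m,-l_1m)$. Hence the geometric generic fiber of $Y\{W\} \to X\{W\}$, which is reduced, is a single free orbit of $\Gamma \ltimes W^*$. By the Poincar\'e lemma, \eqref{eq:res} becomes exact after tensoring with $K$.

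Applying $\Phi$ gives an injective resolution of $k$. By Theorem~\ref{thm:inj}, its $i$th term has socle $\chi^i \otimes V_{(1^i)}$. These irreducibles are distinct, so $\Ext^i_G(\chi^i \otimes V_{(1^i)},k)$ is one dimensional for every $i \ge 0$.
\end{example}

\begin{remark}
Our results do not decide whether finitely generated $\GL$-algebras are noetherian. Example~\ref{ex:cubic} shows that the method of \cite{NSS} would need a substitute for finite injective resolutions. One would also have to treat the $\GL$-algebras in which non-zero $\GL$-ideals have non-zero product but which are not integral domains (see \cite[\S 1.8]{Sn}). It would be interesting to extend Theorem~\ref{mainthm} to these, with $\Gamma$ replaced by a supergroup.
\end{remark}

\begin{thebibliography}{BDES2}

\bibitem[BDES]{BDES} A. Bik, J. Draisma, R. H. Eggermont, A. Snowden. The geometry of polynomial representations. \textit{Int. Math. Res. Not. IMRN} (2023). arXiv:2105.12621

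\bibitem[BDES2]{BDES2} A. Bik, J. Draisma, R. H. Eggermont, A. Snowden. Improved unirationality for $\GL$-varieties. arXiv:2606.03683

\bibitem[DPS]{DPS} E. Dan-Cohen, I. Penkov, V. Serganova. A Koszul category of representations of finitary Lie algebras. \textit{Adv. Math.} \textbf{289} (2016), 250--278.

\bibitem[DS]{DS} A. Danelon, A. Snowden. The fundamental theorems of invariant theory for linearly oligomorphic groups. arXiv:2607.08485

\bibitem[Dr]{Dr} J. Draisma. Topological Noetherianity of polynomial functors. \textit{J. Amer. Math. Soc.} \textbf{32} (2019), 691--707.

\bibitem[Ga]{Ga} P. Gabriel. Des cat\'egories ab\'eliennes. \textit{Bull. Soc. Math. France} \textbf{90} (1962), 323--448.

\bibitem[HS1]{HS1} N. Harman, A. Snowden. Ultrahomogeneous tensor spaces. arXiv:2207.09626

\bibitem[HS2]{HS2} N. Harman, A. Snowden. Tensor spaces and the geometry of polynomial representations. arXiv:2407.19132

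\bibitem[Mo]{Mo} G. D. Mostow. Fully reducible subgroups of algebraic groups. \textit{Amer. J. Math.} \textbf{78} (1956), 200--221.

\bibitem[NSS]{NSS} R. Nagpal, S. V Sam, A. Snowden. Noetherianity of some degree two twisted commutative algebras. \textit{Selecta Math.} \textbf{22} (2016), 913--937. arXiv:1501.06925

\bibitem[PS]{PS} I. Penkov, K. Styrkas. Tensor representations of classical locally finite Lie algebras. In \textit{Developments and trends in infinite-dimensional Lie theory}, Progr. Math. \textbf{288}, Birkh\"auser, 2011, 127--150.

\bibitem[SS]{SS} S. V Sam, A. Snowden. Stability patterns in representation theory. \textit{Forum Math. Sigma} \textbf{3} (2015), e11.

\bibitem[Sn]{Sn} A. Snowden. Stable representation theory: beyond the classical groups. arXiv:2109.11702

\end{thebibliography}

\end{document}
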